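# Locally adaptive confidence bands from Bernstein's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patschkowski and Rohde constructed a confidence band for a density that is honest under a local self-similarity condition and whose width adapts to the local Hölder exponent at every point. We give a short proof of their coverage and adaptivity theorems, for the same estimator and the same class. It uses only Taylor's formula, Bernstein's inequality and union bounds, and it shows that the coverage tends to one. The printed coverage theorem omits a factor $\sqrt{L^*}$ in its centring and is false for some large Hölder radii $L^*$. We prove the corrected statement for all parameters. We prove the printed statement under a bound on the height of the density, and show that this bound is sharp for the rectangular kernel.

## 1. Introduction

Honest confidence bands cannot adapt over full Hölder balls (Low [7]). They can adapt to global smoothness under self-similarity conditions, which go back to Picard and Tribouley [9]. This was shown by Giné and Nickl [5] and developed further by Bull [3].

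Patschkowski and Rohde [8] proved a local version. Their main results are a Gumbel lower bound on the coverage (Theorem 3.6), honesty (Corollary 3.7) and strong local adaptivity (Theorem 3.12). All numbers and formulas quoted from [8] refer to the 2016 arXiv text. I have not compared its normalisation with that of the journal version.

The proof in [8] is the only one I know. It uses:

- entropy bounds and a Talagrand-type inequality for VC classes;
- a two-sided localisation of the selected bandwidth around an oracle, and a comparison of the oracles at neighbouring points;
- the Gaussian coupling of Chernozhukov, Chetverikov and Kato [4], followed by two more Gaussian approximations;
- a covariance computation, Slepian's inequality and extreme value theory.

There are later results in Gaussian white noise. Armstrong [1] bounds the bias directly under global self-similarity. Ročková and Rousseau [10] obtain locally adaptive Bayesian bands with coverage tending to one, under a different, pointwise self-similarity condition. Neither treats the class or the band of [8].

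**What is new.** The proof in Section 3 needs none of the ingredients listed above and uses no result of [8]. It rests on two observations.

1. The centring sequence of [8] leaves enough room for a union bound. The dependence structure of the non-stationary process is therefore irrelevant.
2. A bandwidth that passes Lepski's test certifies its own bias, with whichever exponent the self-similarity condition supplies at that scale. This exponent never has to be identified or compared with the local Hölder exponent.

The result is an explicit error bound at every point (Theorem 1), from which the theorems of [8] follow in a few lines (Corollary 2). Section 4 shows that the correction to the centring is necessary. It is not needed for the positive results.

**Borrowed ideas.** Controlling a kernel estimator by the oscillations of the empirical distribution function is classical; see Stute [12]. Step 2 is the usual argument for Lepski's method [6]. Comparison of two scales under self-similarity appears in [5] and [8], and the direct form used in Step 3 is close to that of [1].

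## 2. Setting and results

Let $X_1,\dots,X_n$ be i.i.d. with continuous density $p$. Fix $\varepsilon,\beta_*\in(0,1)$ and $L>0$ (called $L^*$ in [8]). Put
$$m=\lfloor n/2\rfloor,\qquad \ell=\log m,\qquad \rho=\frac1{2\beta_*+1},\qquad \sigma(g)=\sqrt{\frac{\ell}{mg}}.$$
Write $D=(-\varepsilon,1+\varepsilon)$ and $B(s,r)=(s-r,s+r)$.

The kernel $K$ is symmetric, vanishes outside $[-1,1]$, integrates to one, and has total variation $V<\infty$ on $\mathbb R$. Its moments of orders $1,\dots,\beta^*-1$ vanish, where $\beta^*\ge2$ is an integer. Set
$$K_g=g^{-1}K(\cdot/g),\qquad e_g=K_g*p-p,\qquad \Lambda=L\|K\|_1 .$$
Let $\hat p_1(x,g)$ and $\hat p_2(x,g)$ be the averages of $K_g(X_i-x)$ over the first and the second group of $m$ observations.

Let $g_0$ be the largest power of $1/2$ not exceeding $\min(1/4,\varepsilon/2)$, and let $\mathcal G=\{2^{-j}g_0:j=0,1,\dots\}$.

### The class

For $0<\beta<\infty$, let $k$ be the largest integer strictly below $\min(\beta,\beta^*)$. Define
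$$N_\beta(p;U)=\sum_{i=0}^k\sup_U|p^{(i)}|+\sup_{x\ne y\in U}\frac{|p^{(k)}(x)-p^{(k)}(y)|}{|x-y|^{\beta-k}},$$
with value $\infty$ if the derivatives do not exist. The condition $N_\infty(p;U)\le L$ means that $N_\beta(p;U)\le L$ for all finite $\beta$. Other expressions at $\beta=\infty$ are read as limits.

The class $\mathcal P_n$ consists of the densities with $N_{\beta_*}(p;D)\le L$ and the following property. For every $s\in[0,1]$ and $h\in\mathcal G$ there are $u\in\{h,2h\}$ and $\beta\in[\beta_*,\beta^*]\cup\{\infty\}$ such that
$$N_\beta(p;B(s,u))\le L,\qquad \sup_{B(s,u-g)}|e_g|\ge\frac{g^\beta}{\log n}\quad\text{for all }g\in\mathcal G,\ g\le u/8. \tag{A}$$
This is Assumption 3.1 of [8]. It implies $p\le L$ on $D$. That paper also assumes $p\ge M>0$ on $\overline D$, which we do not need.

The local exponent of [8] is
$$\beta_n(t)=\sup\{\beta>0:N_\beta(p;B(t,h_\beta))\le L\},\qquad h_\beta=g_0(\ell/m)^{1/(2\beta+1)}.$$
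Clearly $\beta_n(t)\ge\beta_*$ for $t\in[0,1]$.

*With high probability* means with probability tending to one uniformly over $p\in\mathcal P_n$.

### The estimator

Fix $\kappa_1\ge1/(2\beta_*)$, $\kappa>2/\beta_*$ and $\kappa_2>\kappa+4$. In the notation of [8], $\kappa=c_1\log2$. Put
$$\delta=\Big\lceil g_0^{-1/\beta_*}(m/\ell)^{\kappa_1}\ell^{2/\beta_*}\Big\rceil^{-1},\qquad \mathcal G_n=\{g\in\mathcal G:g\ge\ell^{\kappa_2}/m\}.$$
The points of $\delta\mathbb Z$ are called mesh points. A radius $r\in\mathcal G_n$ *passes at* $s$ if
$$|\hat p_2(x,g)-\hat p_2(x,g')|\le c_2\,\sigma(g') \tag{T}$$
for all mesh points $x\in B(s,7r/8)$ and all $g,g'\in\mathcal G_n$ with $g'<g\le r/8$. Let $r(s)$ be the largest radius that passes. The smallest radius passes vacuously.

Divide $[0,1]$ into cells $[(k-1)\delta,k\delta)$, with the last cell closed. If $s=s(t)$ is the right endpoint of the cell containing $t$, set
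$$\hat h(t)=\ell^{-\kappa}\min\{r(s-\delta),r(s)\},\qquad \hat p(t)=\hat p_1(s,\hat h(t)).$$
These are constant on each cell, so all suprema below are measurable.

The threshold is chosen by the rule in [8]:
$$c_2\ge2\eta+2\tau\Lambda,\qquad \tau=g_0^{\beta_*+1/2}.$$
Here $\eta$ is any constant such that, with high probability,
$$|\hat p_2(x,g)-K_g*p(x)|\le\eta\,\sigma(g)\quad\text{for all }x\in\delta\mathbb Z,\ g\in\mathcal G_n\text{ with }[x-g,x+g]\subset D. \tag{N}$$
In [8], an unspecified such $\eta$ comes from empirical process theory. Step 1 below shows that $\eta=3V\sqrt L$ works. Our results hold for every valid choice.

### The statements of Patschkowski and Rohde

Let $S_n=\sup_{t\in[0,1]}\sqrt{m\hat h(t)}\,|\hat p(t)-p(t)|$. With $d_n=\sqrt{2\log(1/\delta)}$, put
$$a_n=\frac{\sqrt2}{V}\,d_n,\qquad b_n=\frac{3V}{\sqrt2}\Big(d_n-\frac{\log\log(1/\delta)+\log4\pi}{2d_n}\Big).$$
Let $G$ be standard Gumbel and let $q$ be its $(1-\alpha/2)$-quantile. For $A>0$, consider the inequality
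$$\liminf_n\inf_{p\in\mathcal P_n}\mathbb P_p\big(a_n(S_n-Ab_n)\le x\big)\ge2\,\mathbb P(\sqrt L\,G\le x)-1\qquad(x\in\mathbb R) \tag{1}$$
and the band
$$C_n^A(t)=\Big[\hat p(t)\pm\big(Ab_n+\sqrt L\,q/a_n\big)\big/\sqrt{m\hat h(t)}\Big].$$

Theorem 3.6 of [8] states (1) with $A=1$, and Corollary 3.7 states that $C_n^1$ has asymptotic coverage at least $1-\alpha$. The proof there supports $A=\sqrt L$ instead. In the first display of its Step 2, the process is divided by $\sqrt{p}$ and $x$ is divided by $\sqrt L$, but $b_n$ is left unchanged. That display becomes valid for large $n$ if $b_n$ on its left side is replaced by $\sqrt L\,b_n$.

### Results

**Theorem 1.** *With high probability, the following hold for all $t\in[0,1]$ simultaneously:*
$$\hat h(t)\ge\tfrac14\,\ell^{-\kappa}h_{\beta_n(t)}, \tag{2}$$
$$\sqrt{m\hat h(t)}\,|\hat p(t)-p(t)|\le\|K\|_2\sqrt{2\rho\,p(t)\,\ell}+1. \tag{3}$$

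Define
$$H^*=\frac{9\kappa_1(2\beta_*+1)V^2}{2\|K\|_2^2}.$$
Since $\sup|K|\le V/2$, we have $\|K\|_2^2\le V^2/2$. Hence $H^*\ge9\kappa_1(2\beta_*+1)>13.5$.

**Corollary 2.**

1. **Coverage for all parameters.** *For $A=\sqrt L$, the left side of (1) equals $1$ for every $x$, and $C_n^A$ covers $p$ on $[0,1]$ with high probability.*
2. **Coverage as printed.** *The same holds for $A=1$ if $L<H^*$. For arbitrary $L$, it holds for $A=1$ on the subclass where $\max_{[0,1]}p\le H$, for any fixed $H<H^*$.*
3. **Strong local adaptivity.** *For every $A>0$ and $\gamma>\kappa/2$, with high probability,*
$$\sup_{t\in[0,1]}|C_n^A(t)|\,(\ell/m)^{-\beta_n(t)/(2\beta_n(t)+1)}<\ell^\gamma .$$

Part 3 with $A=1$ is Theorem 3.12 of [8], including the case $\beta_n(t)=\infty$. Part 2 gives Theorem 3.6 and Corollary 3.7 exactly as printed whenever $L\le13.5$. It also gives them for every $L$ once the free mesh parameter satisfies $\kappa_1>L/(9(2\beta_*+1))$.

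Some restriction in part 2 is unavoidable.

**Proposition 3.** *Let $K=\frac12\mathbf 1_{[-1,1]}$. Fix $\beta_*$, $\kappa_1$ and $H>H^*$. There are $\varepsilon$, $L$, $M>0$ and a density $p$, with $M\le p\le H$ on $\overline D$ and $p\in\mathcal P_n$ for all large $n$, such that*
$$\mathbb P_p\big(a_n(S_n-b_n)\le x\big)\to0\quad\text{for every }x.$$
*This holds for all permitted $\kappa,\kappa_2,c_2$. In particular, the coverage of $C_n^1$ tends to zero.*

The sharpness concerns the height of $p$. I do not determine the smallest $L$ at which the printed statement fails.

## 3. Proof of Theorem 1 and Corollary 2

Throughout, $n$ is large. All $O(\cdot)$ and $o(\cdot)$ bounds are deterministic and uniform in $p$ and in the location. The definition of $\delta$ gives
$$\delta^{\beta_*}\le m^{-1/2}\ell^{-3/2},\qquad \delta=o(h_{\beta_*}). \tag{4}$$

We use two standard tools.

*Bernstein's inequality* [2, Section 2.8]. Let $\xi_1,\dots,\xi_m$ be i.i.d. with $|\xi_i-\mathbb E\xi_i|\le a$ and variance at most $v$. For $\lambda>0$, with probability at least $1-2e^{-\lambda}$,
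$$\Big|\frac1m\sum_i(\xi_i-\mathbb E\xi_i)\Big|\le\sqrt{\frac{2v\lambda}m}+\frac{a\lambda}m .$$

*Taylor's formula.* If $N_\beta(p;U)\le L$, $g<1$ and $[x-g,x+g]\subset U$, then
$$|e_g(x)|\le\Lambda g^\beta. \tag{5}$$
Indeed, on this window $p$ differs by at most $Lg^\beta$ from its Taylor polynomial at $x$ of degree $k\le\beta^*-1$, and $K$ reproduces that polynomial. The case $\beta=\infty$ follows by taking the limit.

### Step 1. Oscillations of the noise

Consider either half of the sample. Cut $\mathbb R$ into $m$ consecutive intervals of probability $1/m$, and call a union of consecutive ones a block. There are at most $m^2$ blocks. Apply Bernstein's inequality with $\lambda=3\ell$. With probability at least $1-2/m$, the empirical probability of every block $J$ differs from its probability $P(J)$ by at most $\sqrt{6P(J)\ell/m}+3\ell/m$.

Every interval lies between two blocks (the inner one possibly empty) whose probabilities differ by at most $2/m$. So every interval $I$ has deviation at most $\sqrt{6P(I)\ell/m}+O(\ell/m)$. Let $\Delta$ be the empirical minus the true distribution function. Since $p\le L$ on $D$,
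$$|\Delta(y)-\Delta(y')|\le3\sqrt{Lw\ell/m}\qquad\text{if }y,y'\in D,\ |y-y'|\le w,\ w\ge\ell^2/m. \tag{6}$$

As $K$ has bounded variation, $K(y)=\nu([y,\infty))$ for all but countably many $y$. Here $\nu$ is a signed measure on $[-1,1]$ with total mass $0$ and total variation at most $V$. Hence, almost surely for the finitely many pairs $(x,h)$ that can occur below,
$$Z_i(x,h):=\sqrt{mh}\,\big(\hat p_i(x,h)-K_h*p(x)\big)=\sqrt{m/h}\int\Delta(x+hz)\,\nu(dz).$$
Subtract $\Delta(x)$ inside the integral and use (6) with $w=h$. For $i=2$, this proves (N) with $\eta=3V\sqrt L$. For $i=1$, using (6) with $w=h/\ell^2$ gives
$$|Z_1(x,h)-Z_1(x',h)|\le3V\sqrt{L/\ell} \tag{7}$$
for $x,x'\in[0,1]$ with $|x-x'|\le h/\ell^2$ and $\ell^4/m\le h\le g_0$.

Steps 2 and 3 are deterministic consequences of (N).

### Step 2. The selected radius is not too small

Fix $t\in[0,1]$ and put $\beta=\beta_n(t)$. Let $s$ be either endpoint of the cell of $t$. Let $r$ be the power of $1/2$ in $(h_\beta/4,h_\beta/2]$. Since $h_\beta\ge h_{\beta_*}$, we have $r\in\mathcal G_n$. We show that $r$ passes at $s$.

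By (4), every window $[x-g,x+g]$ used in this test lies in $B(s,r)\subset B(t,3h_\beta/4)$. Take exponents $\beta'\to\beta$ with $N_{\beta'}(p;B(t,h_{\beta'}))\le L$. Eventually $h_{\beta'}>3h_\beta/4$, so (5) applies. In the limit,
$$|e_g(x)|\le\Lambda g^\beta\le\tau\Lambda\,\sigma(g),$$
where the second inequality holds because $g\le h_\beta$.

With (N), this gives $|\hat p_2(x,g)-p(x)|\le(\eta+\tau\Lambda)\sigma(g)\le c_2\sigma(g)/2$ for each bandwidth in the test. As $\sigma$ is decreasing, (T) follows. Thus
$$r(s)>h_{\beta_n(t)}/4\ge h_{\beta_*}/4 \tag{8}$$
at both endpoints, which proves (2).

### Step 3. Passing the test makes the bias negligible

Fix $t$ and write $s=s(t)$, $r=r(s)$ and $h=\hat h(t)$. Apply (A) to the pair $(s,r/2)$. This gives $u\in\{r/2,r\}$ and some $\beta\ge\beta_*$.

Let $\theta$ be the largest power of $1/2$ with $2\Lambda\theta^{\beta_*}\le1/\log n$, so that $\theta\asymp\ell^{-1/\beta_*}$. Put
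$$g=u/8,\qquad g'=\theta g.$$
By (8), $g'\ge m^{-\rho-o(1)}$. Since $\rho<1$, both $g$ and $g'$ belong to $\mathcal G_n$.

The radius $r$ passes at $s$. So at every mesh point $x\in B(s,7u/8)$, (T), (N) and (5) give
$$|e_g(x)|\le|e_{g'}(x)|+(c_2+2\eta)\sigma(g')\le\Lambda g'^{\beta}+(c_2+2\eta)\sigma(g').$$
Any other point of $B(s,7u/8)$ can be rounded towards $s$ to such a mesh point. By (4), this changes $e_g$ by at most $2\Lambda\delta^{\beta_*}\le2\Lambda\sigma(g')$. Put $C=c_2+2\eta+2\Lambda$. The choice of $\theta$ and (A) now give
$$2\Lambda g'^{\beta}\le\frac{g^\beta}{\log n}\le\sup_{B(s,7u/8)}|e_g|\le\Lambda g'^{\beta}+C\sigma(g').$$
Hence $\Lambda g'^{\beta}\le C\sigma(g')$.

Since $\kappa-1/\beta_*>1$, we have $h/g'\le16\ell^{-\kappa}/\theta=o(1/\ell)$. In particular $h\le g'$, and by (5),
$$\sqrt{mh}\,|e_h(s)|\le\Lambda\sqrt{mh}\;h^\beta\le C\sqrt{mh}\,\sigma(g')=C\sqrt{\ell h/g'}=o(1). \tag{9}$$
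Also $\sqrt{mh}\,|p(s)-p(t)|\le L\ell^{-3/2}$ by (4). Therefore
$$\sqrt{m\hat h(t)}\,\big(\hat p(t)-p(t)\big)=Z_1\big(s(t),\hat h(t)\big)+o(1). \tag{10}$$

### Step 4. A union bound

By (8), $\hat h(t)$ belongs to the deterministic set $\{\ell^{-\kappa}r:r\in\mathcal G_n,\ r\ge h_{\beta_*}/4\}$. Every $h$ in this set satisfies $mh\ge\ell^4$ and $h^{\beta_*}\le\ell^{-2}$. For each such $h$, take the net of points $x\in(h/\ell^2)\mathbb Z\cap[0,1]$. Summing a geometric series, there are $O(m^\rho\ell^{\kappa+2})$ pairs $(x,h)$ in total.

Apply Bernstein's inequality to $\xi_i=K((X_i-x)/h)$, with
$$a=V,\qquad v=h\|K\|_2^2\,\big(p(x)+L\ell^{-2}\big),\qquad \lambda=\rho\ell+(\kappa+3)\log\ell.$$
With probability $1-O(1/\ell)$, all these pairs satisfy
$$|Z_1(x,h)|\le\|K\|_2\sqrt{2\big(p(x)+L\ell^{-2}\big)\lambda}+\frac{V\lambda}{\sqrt{mh}}=\|K\|_2\sqrt{2\rho\,p(x)\,\ell}+o(1).$$

Given $t$, take $h=\hat h(t)$ and a net point $x$ within $h/\ell^2$ of $s(t)$. Then $|p(x)-p(t)|\le2L\ell^{-2}$. The last display, (7) and (10) give (3). This proves Theorem 1. ∎

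### Proof of Corollary 2

We have $\log(1/\delta)\sim\kappa_1\ell$. Hence $a_n\to\infty$ and $b_n\sim3V\sqrt{\kappa_1\ell}$. If $p\le H$ on $[0,1]$, then (3) gives
$$S_n\le\big(\sqrt{H/H^*}+o(1)\big)\,b_n .$$
Whenever $A^2>H/H^*$, the right side is eventually below $Ab_n+x/a_n$, for every fixed $x$.

We may always take $H=L$, and $H^*>1$. So $A=\sqrt L$ always qualifies, and $A=1$ qualifies if $H<H^*$. Coverage by $C_n^A$ is the case $x=\sqrt L\,q$. This proves parts 1 and 2.

For part 3, put $\beta=\beta_n(t)$. By (2),
$$|C_n^A(t)|=O\big(\sigma(\hat h(t))\big)=O\big(\ell^{\kappa/2}\sigma(h_\beta)\big)=O\big(\ell^{\kappa/2}(\ell/m)^{\beta/(2\beta+1)}\big).\qquad∎$$

**Remark.** The proof never uses independence between the two halves of the sample. Theorem 1 and Corollary 2 therefore remain true if both estimators are computed from the whole sample, with $m=n$.

## 4. The printed centring can fail

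In this section $K=\frac12\mathbf 1_{[-1,1]}$. Thus $V=1$, $\beta^*=2$, $H^*=9\kappa_1/\rho$ and $b_n\sim3\sqrt{\kappa_1\ell}$.

We use Slud's inequality [11]. If $Y$ is binomial with parameters $m$ and $w\le1/4$, and $k$ is an integer with $mw\le k\le m$, then
$$\mathbb P(Y\ge k)\ge1-\Phi\Big(\frac{k-mw}{\sqrt{mw(1-w)}}\Big),$$
where $\Phi$ is the standard normal distribution function.

**Lemma 4.** *Let $p$ be a fixed density and $\beta$ a fixed finite exponent. Suppose that for all large $n$, $p\in\mathcal P_n$ and (A) holds with this $\beta$ for every pair $(s,h)$. If $0<H'<\max_{[0,1]}p$, then*
$$\mathbb P_p\Big(S_n\ge\sqrt{H'\ell/(2\beta+1)}\Big)\to1 .$$

*Proof.* Put $\omega=1/(2\beta+1)$. Choose $H''>H'$ and a nondegenerate interval $J\subset[0,1]$ on which $p\ge H''$. Choose $\omega'<\omega$ with $H''\omega'>H'\omega$.

Condition on a second half-sample that satisfies (N). The bandwidths are then fixed. By (9), $\sqrt m\,\hat h^{\beta+1/2}=o(1)$, so $\ell^4/m\le\hat h\le m^{-\omega}$ everywhere. Also $\delta\le m^{-\omega}$. For some constant $c>0$, we can therefore choose at least $cm^\omega$ cells, with right endpoints $s_i$ and bandwidths $\hat h_i$, whose windows $[s_i-\hat h_i,s_i+\hat h_i]$ are disjoint and lie in $J$.

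Let $Y_i$ count the observations of the first half-sample in window $i$, and let $w_i$ be the probability of that window. Then
$$2H''\hat h_i\le w_i\le2L\hat h_i,\qquad Z_1(s_i,\hat h_i)=\frac{Y_i-mw_i}{2\sqrt{m\hat h_i}}.$$
Let $E_i=\{Y_i\ge mw_i+\sqrt{2\omega'\ell\,mw_i}\}$. Uniformly in $i$, $w_i\to0$ and $mw_i\to\infty$. Slud's inequality gives $\mathbb P(E_i)\ge m^{-\omega'-o(1)}$, so $\sum_i\mathbb P(E_i)\to\infty$.

For $j\ne i$, the law of $Y_j$ given $Y_i=y$ is binomial with parameters $m-y$ and $w_j/(1-w_i)$. This law decreases stochastically in $y$, so the events $E_i$ are pairwise negatively correlated. By Chebyshev's inequality, the probability that none occurs is at most $1/\sum_i\mathbb P(E_i)$. This tends to zero uniformly in the conditioning.

On $E_i$ we have $Z_1(s_i,\hat h_i)\ge\sqrt{H''\omega'\ell}$. Now apply (10). ∎

**A simple counterexample.** Take $\beta_*=1/2$, $\kappa_1=1$, $\varepsilon=1/300$ and the Laplace density
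$$p(x)=150\,e^{-300|x+\varepsilon|}.$$
On $D$ it has bounded derivatives and is bounded away from zero. For windows inside $D$,
$$e_g(x)=p(x)\Big(\frac{\sinh(300g)}{300g}-1\Big)\ge p(x)\,\frac{(300g)^2}{6}.$$
So for a large enough fixed $L$ and all large $n$, Lemma 4 applies with $\beta=2$. Since $p(0)=150/e>55$, we get $S_n\ge\sqrt{11\ell}$ with probability tending to one. But $b_n\sim\sqrt{9\ell}$, so (1) fails with $A=1$.

**Proof of Proposition 3.** Let $\beta=\beta_*$. As in [8], we use the Weierstrass function
$$W(x)=\sum_{k\ge0}2^{-k\beta}\cos(2^k\pi x).$$
It is $\beta$-Hölder, because $\sum_k2^{-k\beta}\min(2,2^k\pi d)=O(d^\beta)$ for $d>0$. For $g=2^{-j}$,
$$W(x)-K_g*W(x)=\sum_{k\ge0}2^{-k\beta}\Big(1-\frac{\sin(2^{k-j}\pi)}{2^{k-j}\pi}\Big)\cos(2^k\pi x).$$

Let $x$ be an integer multiple of $8g$. The terms with $k\ge j-2$ are then nonnegative, and the term $k=j$ equals $g^\beta$. Since $0\le1-(\sin y)/y\le y^2/6$, the terms with $k\le j-3$ have total absolute value at most
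$$\frac{\pi^2}6\,g^\beta\sum_{i\ge3}2^{-i}<\frac{g^\beta}2.$$
Hence $|K_g*W-W|\ge g^\beta/2$ somewhere in every ball $B(s,7g)$.

Let $\varphi$ be a normal density with mean $1/2$ and maximum strictly between $H^*$ and $H$. Put $p=\varphi+\zeta W$ on $[-1,2]$. Choose $\zeta>0$ so small that $0<p\le H$ there and $p(1/2)>H^*$. As $\int_{-1}^2W=0$, we have $\int_{-1}^2p<1$, so $p$ extends to a continuous density on $\mathbb R$.

Choose $\varepsilon$ so small that $g^2\sup|\varphi''|\le\zeta g^\beta/4$ for all $g\le\varepsilon$. Take $L=N_\beta(p;D)$ and $M=\min_{[-1,2]}p$. Then
$$\sup_{B(s,7g)}|e_g|\ge\zeta g^\beta/4\qquad(s\in[0,1],\ g\in\mathcal G,\ g\le g_0/8).$$
So (A) holds with $u=h$ and exponent $\beta_*$ as soon as $\log n\ge4/\zeta$.

Apply Lemma 4 with $H^*<H'<p(1/2)$. With probability tending to one,
$$S_n\ge\sqrt{H'\rho\ell}=\big(\sqrt{H'/H^*}+o(1)\big)\,b_n.$$
This eventually exceeds $b_n+x/a_n$, for every fixed $x$. ∎
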